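# Exact laws for the loss of reversibility in a qubit-oscillator system coupled to a small environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excited qubit exchanges energy with an oscillator, which is also coupled to a second qubit acting as an environment. We prove that, at resonance, any mixedness of the environment prevents the first qubit from ever becoming pure again. This holds for all nonzero couplings and all oscillator states. We then find the sharp exponents for approximate returns. For a number state $|N\rangle$ with $N\ge1$, a mixed environment and almost all couplings, the linear entropy is below $\varepsilon$ during a fraction of time of order $\varepsilon^{3/2}$, and the first such return takes a time $\varepsilon^{-1+o(1)}$. A pure, excited environment gives $\varepsilon^{3/4}$ and $\varepsilon^{-1/4+o(1)}$ instead. Binomial and coherent states are also treated, as are environments with any number of detuned qubits.

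## 1. Introduction

In the Jaynes-Cummings model [1], a qubit coupled to an oscillator in a number state recovers its purity periodically. Vidiella-Barranco [2] asked what survives of this behaviour when a single further qubit is coupled to the oscillator. From the solution of the two-atom Tavis-Cummings model [3,4], he obtained a quasi-periodic linear entropy. His plots show it becoming much more irregular when the extra qubit is mixed or the oscillator energy fluctuates. Deçordi and Vidiella-Barranco added detuning and evaluated the time-averaged entropy for selected parameters [5], and later studied other minimal environments [6]. These works do not decide whether purity can be recovered exactly, or how rare the approximate recoveries are.

Arithmetic has been applied to related questions. Ozhigov and Victorova [7] excluded full revivals of two adjacent doublets in the resonant Jaynes-Cummings model, which is the closest antecedent of Theorem 1 below. Azuma and Ban [8] used Diophantine approximation in the thermal model. For general systems there are formulas for mean recurrence times that assume rationally independent energies [9], concentration bounds under no-resonance conditions [10], and upper bounds on the recurrence time of the whole state [11,12]. Lee, Pilatowsky-Cameo and Choi [13] proved the no-resonance conditions for generic local Hamiltonians, a result that does not cover a fixed family with a conservation law. None of these results determines the exponents for the purity of a subsystem.

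Here we settle both questions for the model of [2], and we prove the required independence of the frequencies. Section 2 introduces the quantities of interest in a simple example. Section 3 solves the model and derives three properties of the solution. Section 4 contains the main results, section 5 treats larger environments, and section 6 concludes.

## 2. A preliminary example: the Jaynes-Cummings model

Let $\zeta(t)=1-\mathrm{Tr}\,\rho_{q1}^2(t)$ be the linear entropy of the qubit of interest, qubit1. We measure reversibility by the fraction of time spent near a pure state and by the waiting time for the first such event:

$$
F(\varepsilon)=\lim_{T\to\infty}\frac{|\{0\le t\le T:\zeta(t)\le\varepsilon\}|}{T},\qquad 
\tau(\varepsilon)=\inf\{t\ge t_0:\zeta(t)\le\varepsilon\}.
$$

The fixed time $t_0>0$ excludes the initial instants. Every bound on $F$ below holds for both the upper and the lower limit. Positive constants $c,C$ may depend on the Hamiltonian and the initial state, but not on $t$ or $\varepsilon$. We write $X\asymp Y$ for $cY\le X\le CY$.

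We use Weyl's theorem throughout: if $\omega_1,\dots,\omega_d$ are rationally independent, the phases $\omega_jt$ are distributed over long times as independent uniform angles.

Take an excited qubit with no environment, and the oscillator in $f|0\rangle\langle0|+(1-f)|1\rangle\langle1|$ with $0<f<1$. Then $\zeta=2P(1-P)$, where

$$P=f\sin^2\lambda t+(1-f)\sin^2\sqrt2\lambda t .$$

Modulo $\pi$, the entropy is small in two approximate ellipses centred at the phases $(0,0)$ and $(\pi/2,\pi/2)$. Their areas give $F\sim\varepsilon/\big(\pi\sqrt{f(1-f)}\big)$, so each frequency costs a factor $\varepsilon^{1/2}$. If $|1\rangle$ is replaced by $|3\rangle$, the motion is periodic, so mixedness of the oscillator does not by itself forbid exact returns. A mixed environment changes both conclusions.

## 3. The model

At resonance the free Hamiltonian commutes with the interaction and does not affect $\zeta$. With $\hbar=1$ we may therefore use

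$$H=\sum_{i=1}^2\lambda_i\,(a\sigma_i^++a^\dagger\sigma_i^-),\qquad \lambda_1,\lambda_2>0 ,$$

$$\rho(0)=|e\rangle\langle e|\otimes\rho_{osc}\otimes\big[p|e\rangle\langle e|+(1-p)|g\rangle\langle g|\big].$$

The state $\rho_{osc}$ is arbitrary, and $w_n=\langle n|\rho_{osc}|n\rangle$. Put $\Lambda=\lambda_1^2+\lambda_2^2$, $\Delta=\lambda_1^2-\lambda_2^2$ and $t_0=2/\sqrt\Lambda$.

We first recast the known solution [4]. In the sector with $m$ excitations, $H$ connects the pair $(|e,e,m-2\rangle,|g,g,m\rangle)$ with the pair $(|e,g,m-1\rangle,|g,e,m-1\rangle)$ through the block

$$G=\begin{pmatrix}\lambda_2\sqrt{m-1}&\lambda_1\sqrt{m-1}\\ \lambda_1\sqrt m&\lambda_2\sqrt m\end{pmatrix}.$$

Diagonalizing $GG^T$ and $G^TG$ gives

$$G=d_+\begin{pmatrix}\sin\phi\\ \cos\phi\end{pmatrix}(\cos\chi,\ \sin\chi)+d_-\begin{pmatrix}\cos\phi\\ -\sin\phi\end{pmatrix}(-\sin\chi,\ \cos\chi),$$

$$\cos2\phi=\frac{\Lambda}{D_m},\qquad \cos2\chi=\frac{\Delta}{D_m},\qquad D_m=\sqrt{\Lambda^2+16m(m-1)\lambda_1^2\lambda_2^2}.$$

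Here $d_+>|d_-|$, $d_+^2+d_-^2=(2m-1)\Lambda$ and $d_+d_-=\sqrt{m(m-1)}\,\Delta$. (The factor $(\lambda_1+\lambda_2)^2$ in the formula for $d_\pm$ in [2] should read $\Lambda$.) Since $|\Delta|<\Lambda$, we have $0\le\phi<\chi<\pi/2-\phi$.

The convenient frequencies are $\Omega_m^\pm=(d_+\pm d_-)/2>0$. They satisfy

$$4(\Omega_m^\pm)^2=(2m-1)\Lambda\pm2\sqrt{m(m-1)}\,\Delta,\qquad 4\Omega_m^+\Omega_m^-=D_m. \tag{1}$$

Let $P_m^e$ and $P_m^g$ be the probabilities of finding qubit1 in $|g\rangle$, starting from $|e,e,m-2\rangle$ and $|e,g,m-1\rangle$ respectively. With $\theta_\pm=d_\pm t$,

$$
\begin{aligned}
P_m^e&=(\sin\phi\sin\chi\sin\theta_++\cos\phi\cos\chi\sin\theta_-)^2+\tfrac14\sin^22\phi\,(\cos\theta_+-\cos\theta_-)^2,\\
P_m^g&=(\cos\phi\cos\chi\sin\theta_++\sin\phi\sin\chi\sin\theta_-)^2+\tfrac14\sin^22\chi\,(\cos\theta_+-\cos\theta_-)^2 .
\end{aligned}
$$

In terms of $x=\Omega_m^+t$ and $y=\Omega_m^-t$ these become

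$$P_m^{e,g}=(A\sin x\cos y\mp B\cos x\sin y)^2+S_{e,g}^2\sin^2x\,\sin^2y, \tag{2}$$

where $A=\cos(\chi-\phi)$, $B=\cos(\chi+\phi)$, $S_e=\sin2\phi$ and $S_g=\sin2\chi$. Note that $0<B\le A\le1$ and $AB=\lambda_1^2/D_m$. For $m=1$ only $P_1^g$ occurs, and there is a single frequency $\Omega_1^+=\Omega_1^-$.

The ground-state population of qubit1 is

$$P(t)=\sum_n w_n\big[p\,P^e_{n+2}+(1-p)\,P^g_{n+1}\big]. \tag{3}$$

The first property of the solution concerns the zeros of (2).

**Lemma 1.** *Let $u=\max(|\sin x|,|\sin y|)$. Then*

$$\tfrac19B^2S_{e,g}^2\,u^4\le P_m^{e,g}\le5u^2. \tag{4}$$

*For $|x|,|y|\le\pi/2$ we have $P_m^{e,g}\asymp\xi_{e,g}^2+y^4$, where $\xi_{e,g}=Ax\mp By$.*

*Proof.* The upper bound in (4) is immediate. Let $v=\min(|\sin x|,|\sin y|)$. If $v\ge Bu/2$, the second term of (2) gives the lower bound. Otherwise $v<1/2$, and the bracket in (2) has modulus at least $Bu\sqrt{1-v^2}-v\ge Bu/3$.

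Now put $r^2=x^2+y^2$. The bracket equals $\xi+O(r^3)$, and (4) gives $P_m\ge cr^4$. Hence $\xi^2\le2P_m+Cr^6\le C'P_m$. Conversely, $P_m\le C(\xi^2+r^4)\le C'(\xi^2+y^4)$. ∎

The entropy could also vanish with qubit1 in $|g\rangle$ or in a superposition. The second property excludes this as soon as $p>0$.

**Lemma 2.** *Always $\zeta\le2P$. If $p>0$, then $\zeta(t)\asymp P(t)$ uniformly in $t$, for every $\rho_{osc}$.*

*Proof.* The two remaining amplitudes give

$$1-P_m^e=(\sin^2\phi\cos\theta_++\cos^2\phi\cos\theta_-)^2+(\sin\phi\cos\chi\sin\theta_+-\cos\phi\sin\chi\sin\theta_-)^2. \tag{5}$$

A zero would require $|\cos\theta_-|=\tan^2\phi\,|\cos\theta_+|$ and $|\sin\theta_-|=\tan\phi\cot\chi\,|\sin\theta_+|$. Both prefactors are less than one, so this is impossible. By compactness, $1-P_m^e\ge\eta_m>0$ for all phases.

Purify the oscillator with one ancilla, and qubit2 with another that records its initial level. Write the evolved state as $|e\rangle\Psi_e+|g\rangle\Psi_g$, so that $P=\|\Psi_g\|^2$ and

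$$\zeta=2\big(\|\Psi_e\|^2\|\Psi_g\|^2-|\langle\Psi_e|\Psi_g\rangle|^2\big)\le 2P .$$

Let $n_0$ be the least $n$ with $w_n>0$. Let $\Pi$ project on the states in which the record reads $e$ and the oscillator and qubit2 together hold $n_0+1$ excitations. The branch with record $e$ has at least $n_0+2$ excitations in total, so $\Pi\Psi_g=0$. Also $\|\Pi\Psi_e\|^2=pw_{n_0}(1-P^e_{n_0+2})$. The Cauchy-Schwarz inequality for $(1-\Pi)\Psi_e$ and $\Psi_g$ then gives $\zeta\ge2pw_{n_0}\eta_{n_0+2}P$. ∎

The third property is the incommensurability of the frequencies. Call a set of sectors *independent* if its frequencies $\Omega_m^\pm$ are rationally independent, with $\Omega_1^\pm$ counted once.

**Lemma 3.** *If $\lambda_2/\lambda_1$ is transcendental, every finite set of sectors is independent. If $\lambda_2^2/\lambda_1^2\neq1$ is rational, a finite set is independent provided that, for its members $m\ge2$, the numbers $D_m/\lambda_1^2$ and the pairwise ratios of the numbers $\sqrt{m(m-1)}D_m$ are irrational.*

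*Proof.* We adapt the standard Galois argument for the independence of square roots. Set $\lambda_1=1$ and $\mathbb F=\mathbb Q(\lambda_2^2)$. In both cases, for $m\ge2$, the field $\mathbb F$ contains neither $\sqrt{m(m-1)}$, nor $D_m$, nor any of the stated ratios. In the transcendental case this uses that the $D_m^2$ are squarefree, pairwise coprime quadratic polynomials in $\lambda_2^2$.

By (1), the Galois group over $\mathbb F$ acts on $(\Omega_m^+,\Omega_m^-)$ by signed permutations. This defines a representation $R_m$ on $\mathbb Q^2$.

A group is never the union of two proper subgroups, so some automorphism reverses both $\sqrt{m(m-1)}$ and $D_m$. It swaps the two frequencies up to sign and reverses their product. It therefore acts as a quarter turn, and $R_m$ is irreducible over $\mathbb Q$.

The determinant of $R_m$ is the sign by which the group multiplies $\sqrt{m(m-1)}D_m$. Hence the $R_m$ are pairwise inequivalent. They also differ from the one-dimensional representation $R_1$.

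The rational relations among the frequencies form an invariant subspace of $\bigoplus R_m$, which must be a sum of some of the $R_m$. No frequency is zero, so that sum is empty. ∎

Almost all couplings are thus covered. So is the main example of [2], with $\lambda_1=10\lambda_2$ and sectors $m=2,3$. There $D_2^2=13401\lambda_2^4$ and $D_3^2=19801\lambda_2^4$, and none of $13401$, $19801$ and $3\cdot19801/13401$ is a rational square.

## 4. Linear entropy: analysis and exact results

### 4.1 Absence of exact returns

**Theorem 1.** *Let $0<p<1$. For all $\lambda_1,\lambda_2>0$ and every $\rho_{osc}$, we have $\zeta(t)>0$ for all $t>0$. Moreover,*

$$\zeta(t)\ge c\,t^{-4}\qquad(t\ge t_0).$$

*Proof.* Choose $N$ with $w_N>0$, and define

$$z=\frac t\pi\big(\Omega^+_{N+1},\Omega^-_{N+1},\Omega^+_{N+2},\Omega^-_{N+2}\big),\qquad Q(z)=(2N+3)(z_1^2+z_2^2)-(2N+1)(z_3^2+z_4^2).$$

By (1), $Q(z)=0$ for all times and all couplings.

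However, $Q$ has no nonzero integer zero. The odd part of a nonzero sum of two squares is $1$ modulo $4$, whereas the odd numbers $2N+1$ and $2N+3$ differ modulo $4$.

Let $k$ be an integer vector nearest to $z$, and put $\delta=\max_i|z_i-k_i|$. Since $|\sin\pi z_i|\ge2|z_i-k_i|$, equations (3) and (4) and Lemma 2 give $\zeta\ge c\,\delta^4$.

If $k=0$, then $\delta>0$ because $t>0$. If $k\ne0$, we use $0\le k_i\le2z_i$ and $\Omega_m^++\Omega_m^-=d_+\le\sqrt{(2m-1)\Lambda}$ to find

$$1\le|Q(k)-Q(z)|\le3(2N+3)\,\delta\sum_iz_i\le\frac6\pi(2N+3)^{3/2}\sqrt\Lambda\;t\,\delta .$$

Thus $\delta\ge c/t$. Finally, one of the $\Omega_{N+2}^\pm$ is at least $\sqrt{3\Lambda}/2$, so $k\ne0$ whenever $t\ge t_0$. ∎

The theorem extends to mixed states of qubit2 with coherences. Any such state contains the maximally mixed state with positive weight, and $\zeta$ is concave and nonnegative.

Mixedness is essential. For a number state and $p\in\{0,1\}$ only one sector is occupied, and $\zeta$ is periodic whenever $\Omega_m^+/\Omega_m^-$ is rational. This ratio equals one for $m=1$, and is continuous and strictly monotonic in $\lambda_2/\lambda_1$ for $m\ge2$. A pure environment therefore allows perfect returns on a dense set of couplings, and an arbitrarily small mixedness removes them all.

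### 4.2 Frequency and timing of approximate returns

Suppose that finitely many $w_n$ are nonzero. Among the sectors with $m\ge2$, let $s_1$ count those that enter (3) through only one of $P_m^e,P_m^g$, and let $s_2$ count those that enter through both. Let $s_0=1$ if $P_1^g$ enters, and $s_0=0$ otherwise. Define

$$\kappa=\tfrac12s_0+\tfrac34s_1+s_2 .$$

We need two results from Diophantine approximation. Let $L_1,\dots,L_d$ be independent real linear forms in $d$ variables, and let $\gamma>0$.

- Schmidt's subspace theorem [14]: if the coefficients are algebraic, the nonzero integer solutions of $\prod_j|L_j(k)|\le|k|^{-\gamma}$ lie in finitely many proper rational subspaces.
- Breuillard and de Saxcé [15, Theorem 1]: the same conclusion holds, for all $\gamma>0$, at almost every point of a connected analytic submanifold of $\mathrm{GL}_d(\mathbb R)$ whose Zariski closure is defined over $\overline{\mathbb Q}$.

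**Theorem 2.** *Let $p>0$ and $\varepsilon\to0$.*

*(a) If the occupied sectors are independent, then $F(\varepsilon)\asymp\varepsilon^\kappa$.*

*(b) For all couplings, $\tau(\varepsilon)\le C\varepsilon^{-(\kappa-1/2)}$.*

*(c) For almost every $\lambda_2/\lambda_1$, and for every algebraic $\lambda_2/\lambda_1$ at which the occupied sectors are independent,*

$$\tau(\varepsilon)=\varepsilon^{-(\kappa-1/2)+o(1)} .$$

*Proof.* Set $\lambda_1=1$, and collect the frequencies of the occupied sectors in $\omega\in\mathbb R^d$, where $d\ge2$. Write $\theta=t\omega-\pi k\in[-\pi/2,\pi/2]^d$ with $k\in\mathbb Z^d$. Choose linear coordinates $\ell_j(\theta)$ and exponents $e_j$ as follows:

- for $m=1$, take $x$ with exponent $\frac12$;
- for a sector entering once, take $(\xi,y)$ with exponents $(\frac12,\frac14)$;
- for a sector entering twice, take $(\xi_e,\xi_g)$ with exponents $(\frac12,\frac12)$.

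These forms are independent because $A,B>0$. Lemmas 1 and 2 give

$$\zeta(t)\asymp\sum_j|\ell_j(\theta)|^{1/e_j},\qquad\sum_je_j=\kappa. \tag{6}$$

The region $\zeta\le\varepsilon$ thus lies between two boxes of volume $\asymp\varepsilon^\kappa$, which proves (a).

For (b) and (c), let $\ell_1$ be one of the forms $\xi_e$. Then $e_1=\frac12$ and $\ell_1(\omega)=G_{12}\ne0$. Put $\nu=\kappa-\frac12$ and

$$L_1=\ell_1/\ell_1(\omega),\qquad L_j=\ell_j-\ell_j(\omega)L_1\quad(j\ge2).$$

These forms are independent, and the common kernel of $L_2,\dots,L_d$ is the line $\mathbb R\omega$.

Minkowski's convex body theorem provides an integer vector $k\ne0$ with $|L_1(k)|\le C\varepsilon^{-\nu}$ and $|L_j(k)|\le\varepsilon^{e_j}$ for $j\ge2$. Choose its sign so that $t=\pi L_1(k)\ge0$. Then $\ell_1(t\omega-\pi k)=0$ and $\ell_j(t\omega-\pi k)=-\pi L_j(k)$ for $j\ge2$, so $\zeta(t)\le C\varepsilon$. Since $t\omega$ is close to $\pi k\neq0$, the time $t$ is bounded away from zero. Multiplying $k$ by a fixed integer ensures $t\ge t_0$, and rescaling $\varepsilon$ proves (b).

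Suppose that (c) fails. Then for some $b>0$ and a sequence $\varepsilon\to0$ there are times $t_0\le t\le\varepsilon^{-\nu+b}$ with $\zeta(t)\le\varepsilon$. By (6), the corresponding vectors $k$ are eventually nonzero and satisfy $|k|\le Ct$ and $|L_j(k)|\le C\varepsilon^{e_j}$ for $j\ge2$. For small $\varepsilon$ it follows that

$$\prod_j|L_j(k)|\le C\varepsilon^b\le|k|^{-b/(2\nu)} .$$

The coefficients of the $L_j$ are analytic functions of $\lambda_2$, algebraic over $\mathbb Q(\lambda_2)$. Schmidt's theorem therefore applies for algebraic $\lambda_2$. The theorem of [15], applied on the regular arcs of this curve, covers almost every $\lambda_2$, and by Lemma 3 we may assume independence there too.

In either case, a subsequence of the $k$ lies in one proper rational subspace $V$. Independence means that $\omega\notin V$. The map $(L_2,\dots,L_d)$ is then injective on $V$, so $\max_{j\ge2}|L_j(k)|\ge c|k|\ge c$. This contradicts $|L_j(k)|\le C\varepsilon^{e_j}\to0$. ∎

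### 4.3 Oscillator in a number state

For $\rho_{osc}=|N\rangle\langle N|$, Theorem 2 gives the following laws under its conditions on the couplings.

| Preparation | $F(\varepsilon)\asymp$ | $\tau(\varepsilon)$ |
|---|---|---|
| $p=1$, any $N$ | $\varepsilon^{3/4}$ | $\varepsilon^{-1/4+o(1)}$ |
| $0<p<1$, $N=0$ | $\varepsilon^{5/4}$ | $\varepsilon^{-3/4+o(1)}$ |
| $0<p<1$, $N\ge1$ | $\varepsilon^{3/2}$ | $\varepsilon^{-1+o(1)}$ |

The sensitivity to mixedness observed in [2] is thus a discontinuity of the exponents. The counting of section 2, one factor $\varepsilon^{1/2}$ per frequency, would predict $F\asymp\varepsilon^2$ in the last row. It fails because (2) grows only quartically along $\xi=0$, so qubit1 becomes nearly pure while the phases are still much further from alignment.

For $p=0$, $N\ge1$ and independent frequencies, we again have $F\asymp\varepsilon^{3/4}$. Here qubit1 may also approach $|g\rangle$, but this contributes only $O(\varepsilon)$. Indeed, $1-P_m^g$ is given by (5) with its first bracket replaced by $\cos^2\chi\cos\theta_++\sin^2\chi\cos\theta_-$. It is $O(\varepsilon)$ only if $(\cos\theta_-,\sin\theta_-)$ lies within $O(\sqrt\varepsilon)$ of

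$$(-\cot^2\chi\cos\theta_+,\ \tan\phi\cot\chi\sin\theta_+).$$

Independence forces $\lambda_1\ne\lambda_2$, so neither semi-axis of this ellipse equals one. It meets the unit circle transversally or not at all, which confines both angles to sets of length $O(\sqrt\varepsilon)$.

For $N\ge1$, $0<p<1$ and independent sectors, the prefactor can be found too. In each sector, rescale $\xi$ by $\varepsilon^{1/2}$ and $y$ by $\varepsilon^{1/4}$. To leading order $P_m=\xi^2+v^4$, with $v=y\sqrt{SB/A}$ and $dx\,dy=d\xi\,dv/\sqrt{ABS}$. Lemma 1 keeps the rescaled region bounded, so dominated convergence applies. The set $\xi^2+v^4+\xi'^2+v'^4\le1$ has volume $\sqrt\pi\,\Gamma(\frac14)^2/3$, the torus has volume $\pi^4$, and $\zeta=2P(1-P)$. Hence

$$F(\varepsilon)\sim\frac{\Gamma(1/4)^2}{3\pi^{7/2}}\;\frac{(\varepsilon/2)^{3/2}}{[p(1-p)]^{3/4}\sqrt{(ABS_e)_{N+2}\,(ABS_g)_{N+1}}}.$$

Independence also gives the long-time mean for $N\ge1$ and any $p$. Expanding (2) in harmonics of $2x$ and $2y$, its mean and variance are

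$$\mu=\frac{A^2+B^2+S^2}{4},\qquad \sigma^2=\frac{S^4+(A^2-B^2)^2+\frac14(A^2+B^2-S^2)^2+A^2B^2}{16}.$$

Evaluate these with $S_e$ at $m=N+2$ and with $S_g$ at $m=N+1$, and put $\bar P=p\mu_e+(1-p)\mu_g$. Then

$$\bar\zeta=2\bar P(1-\bar P)-2p^2\sigma_e^2-2(1-p)^2\sigma_g^2. \tag{7}$$

For $N=1$ and $\lambda_1=10\lambda_2$, this formula gives $\bar\zeta\approx0.32$ at $p=0$ and $\bar\zeta\approx0.42$ at $p=\frac12$. It accounts for the increase of about 30% reported in [5].

### 4.4 Binomial and coherent states: energy fluctuations

A binomial state has $w_n=\binom Mnq^n(1-q)^{M-n}$. For $0<q<1$ and $0<p<1$, the sectors $2,\dots,M+1$ enter (3) twice, and the sectors $1$ and $M+2$ enter once. Theorem 2 gives

$$F(\varepsilon)\asymp\varepsilon^{M+5/4},\qquad\tau(\varepsilon)=\varepsilon^{-(M+3/4)+o(1)} .$$

For $p=1$ we find $\kappa=3(M+1)/4$ instead. Any energy spread, however small, makes the exponents grow linearly with $M$. For a coherent state the decay is faster than every power.

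**Theorem 3.** *For a coherent state of nonzero amplitude, $0<p<1$ and transcendental $\lambda_2/\lambda_1$,*

$$\ln F(\varepsilon)\sim-\frac{\ln^2(1/\varepsilon)}{2\ln\ln(1/\varepsilon)} .$$

*Proof.* Put $L=\ln(1/\varepsilon)$, and let $J$ be the least integer with $\sum_{n\ge J-1}w_n\le\varepsilon/4$. The Poisson weights obey $\ln w_n=-n\ln n+O(n)$, so $J\ln J=L+O(J)$. The sectors $m>J$ contribute at most $\varepsilon/4$ to $P$.

For $m\ge2$, the cross terms of (2) cancel in the sum, giving $P_m^e+P_m^g\ge\min(B,S_e)^2u_m^2$. Here $u_m$ is the quantity $u$ of Lemma 1. Also $B\ge\lambda_1^2/D_m\ge c/m$ and $S_e\ge c$. With (4), the contribution of sector $m$ to (3) is therefore

$$X_m=e^{-m\ln m+O(m)}\,u_m^2 .$$

By Lemma 2, $\zeta\le\varepsilon$ implies $X_m\le C\varepsilon$ for all $m\le J$. Conversely, it follows from $X_m\le\varepsilon/(4J)$ for all $m\le J$.

For $2\le m\le J$, either condition has probability $\exp[-L+m\ln m+O(J)]$. For $m=1$ the probability is $e^{-O(L)}$. The sectors are independent by Lemma 3, so

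$$\ln F=-JL+\tfrac12J^2\ln J+O(J^2)\sim-\frac{L^2}{2\ln L}.\qquad∎$$

The leading term depends on neither the amplitude, nor the couplings, nor the value of $p\in(0,1)$.

## 5. An environment of several qubits

We now allow $K\ge1$ environment qubits with detunings $\delta_j$. The case $K=1$ is the detuned setting of [5]. For fixed $\lambda_1>0$, take

$$H_K=\sum_{j=1}^{K+1}\lambda_j(a\sigma_j^++a^\dagger\sigma_j^-)+\sum_{j=2}^{K+1}\delta_j\sigma_j^+\sigma_j^- ,$$

with real eigenvectors $|\alpha\rangle$ and eigenvalues $E_\alpha$ in the excitation sectors.

**Lemma 4.** *For almost all $(\lambda_j,\delta_j)_{j\ge2}$:*

*(i) in every finite integer relation $\sum n_\alpha E_\alpha=0$, the $n_\alpha$ are constant on each sector;*

*(ii) each eigenvector overlaps every product basis state of its sector.*

*Proof.* We add one qubit at a time, carrying along (ii) and two further properties. For $\beta$ in the sector just above $\alpha$, put $\nu_{\beta\alpha}=E_\beta-E_\alpha$ and $g_{\beta\alpha}=\langle\beta|a^\dagger|\alpha\rangle$.

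(iii) Each sector has a simple spectrum, and all the $\nu_{\beta\alpha}$ are distinct.

(iv) All the $g_{\beta\alpha}$ are nonzero.

For $K=0$ the eigenvectors are $|g,0\rangle$ and $(|e,m-1\rangle\pm|g,m\rangle)/\sqrt2$. The $\nu_{\beta\alpha}$ are $\pm\lambda_1$ and $\lambda_1(\pm\sqrt{m+1}\pm\sqrt m)$ with $m\ge1$. The $g_{\beta\alpha}$ are $\pm1/\sqrt2$ and $(\sqrt m\pm\sqrt{m+1})/2$. So (ii)–(iv) hold.

Assume (ii)–(iv), and add a qubit with coupling $\lambda$ and detuning $\delta$ different from every $\nu_{\beta\alpha}$. The new eigenvalues and eigenvectors can be chosen analytic for all real $\lambda$ [16]. With $r_{\beta\alpha}=g_{\beta\alpha}/(\nu_{\beta\alpha}-\delta)$, nondegenerate perturbation theory gives

$$|\beta g\rangle'=|\beta g\rangle+\lambda\sum_\alpha r_{\beta\alpha}|\alpha e\rangle+O(\lambda^2),\qquad 
|\alpha e\rangle'=|\alpha e\rangle-\lambda\sum_\beta r_{\beta\alpha}|\beta g\rangle+O(\lambda^2).$$

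In an integer combination of the new eigenvalues, the coefficient of $\lambda^2$ is

$$\sum_{\beta,\alpha}(n_{\beta g}-n_{\alpha e})\,\frac{g_{\beta\alpha}^2}{\nu_{\beta\alpha}-\delta}.$$

The poles are distinct and the $g_{\beta\alpha}$ are nonzero. This function of $\delta$ therefore vanishes identically only if $n_{\beta g}=n_{\alpha e}$ for all pairs, that is, only if $n$ is constant on each new sector.

The overlaps in (ii) and the matrix elements in (iv) are nonzero at $\lambda=0$ when both states carry the same label $e$ or $g$. Otherwise, with $|b\rangle$ an old basis state, their coefficients of $\lambda$ take one of the forms

$$\sum_\alpha r_{\beta\alpha}\langle b|\alpha\rangle,\qquad-\sum_\beta r_{\beta\alpha}\langle b|\beta\rangle,$$

$$\sum_\gamma g_{\alpha\gamma}r_{\beta\gamma}-\sum_{\gamma'}r_{\gamma'\alpha}g_{\gamma'\beta},\qquad\sum_\gamma(r_{\beta\gamma}g_{\gamma\alpha}-g_{\beta\gamma}r_{\gamma\alpha}).$$

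Each is a nonempty sum of simple fractions in $\delta$ with distinct poles and nonzero residues, so none vanishes identically.

There are countably many conditions. For $\delta$ outside a countable set, each quantity required to be nonzero is a nonzero analytic function of $\lambda$. Hence (i), (ii) and (iv) hold for $\lambda$ outside a countable set.

Finally, (i) implies (iii). A failure of (iii) would give a nontrivial relation with zero coefficient sum and at most two terms in each sector. But the vacuum sector has one state and every other sector now has at least three, so such a relation cannot be constant on sectors. Fubini's theorem completes the induction. ∎

**Theorem 4.** *Let qubit1 start in $|e\rangle$ and the oscillator in $|N\rangle$. Let the environment start in $\rho_E=\sum_sq_s|s\rangle\langle s|$, diagonal in the product basis, and let the parameters satisfy Lemma 4.*

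*(a) If all $q_s>0$, as at any positive temperature, then for small $\varepsilon$*

$$c\,\varepsilon^{(K+1)2^K}\le F(\varepsilon)\le C\,\varepsilon^{(K+2)2^{K-2}} .$$

*If instead every environment qubit starts in $|g\rangle$, then $F(\varepsilon)\ge c\,\varepsilon^{(K+2)^{N+1}/2}$.*

*(b) Fix detunings for which each sector has a simple spectrum when the environment is decoupled. As $\lambda_2,\dots,\lambda_{K+1}\to0$ through values satisfying Lemma 4, the long-time distribution of $\zeta$ tends to that of $\frac12-\frac12\big(\sum_sq_s\cos\Theta_s\big)^2$, with independent uniform angles $\Theta_s$. In particular,*

$$\bar\zeta\to\tfrac14+\tfrac14\big(1-\mathrm{Tr}\rho_E^2\big). \tag{8}$$

*Proof.* The state of qubit1 is diagonal, so $\zeta=2P(1-P)$ with $P=\sum_s q_sP_s$. Each $P_s$ depends only on phase differences within one sector. By Lemma 4(i) and Weyl's theorem, we may treat all $z_\alpha=e^{-iE_\alpha t}$ as independent and uniform.

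For the lower bounds in (a), it suffices that the phases agree to $O(\sqrt\varepsilon)$ within each occupied sector. In the first case there are $K+1$ sectors, each of dimension at most $2^{K+1}$. In the second there is one, of dimension at most $(K+2)^{N+1}$.

For the upper bound, $\zeta\le\varepsilon$ implies $P\le\varepsilon$ or $1-P\le\varepsilon$. Let $\Pi$ project qubit1 on $|g\rangle$ or $|e\rangle$ accordingly. In each sector $m=N+1+k$, $0\le k\le K$, choose one initially occupied basis state $|b\rangle$. Then

$$\Big\|\sum_\alpha z_\alpha\langle\alpha|b\rangle\,\Pi|\alpha\rangle\Big\|\le C\sqrt\varepsilon .$$

By Lemma 4(ii), the vectors $\langle\alpha|b\rangle\Pi|\alpha\rangle$ span the range of $\Pi$ in that sector. Its dimension $R_k$ is at least $\sum_{l\le k}\binom Kl$. Select $R_k$ of these vectors that form a basis. Once the other phases are fixed, each selected phase is confined to an arc of length $O(\sqrt\varepsilon)$. Multiplying over the sectors and using $\sum_kR_k\ge(K+2)2^{K-1}$ proves (a).

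In (b), the eigenvectors converge to products of Jaynes-Cummings eigenvectors with the states $|s\rangle$. As a function of the phases, $P_s$ therefore converges uniformly to $(1-\cos\Theta_s)/2$, where $\Theta_s$ is the phase difference of the initially occupied doublet attached to $|s\rangle$. Different $s$ involve disjoint pairs of phases, which gives the limiting law. Its mean is $\frac12-\frac14\sum_sq_s^2$. ∎

The isolated system has $\bar\zeta=\frac14$. Equation (8) says that an arbitrarily weakly coupled environment eventually adds one quarter of its own initial linear entropy to this mean. The resonant model with $N\ge1$ obeys the same law, as follows from (7) with $A,B\to1$ and $S\to0$.

## 6. Conclusion

A single mixed qubit, resonant with the oscillator, destroys the exact recovery of purity for every nonzero coupling and every oscillator state. The obstruction is a congruence modulo 4, so no tuning of the couplings can remove it. Approximate recoveries persist. For finitely many occupied levels and almost all couplings, their frequency and waiting time follow power laws whose exponents jump when the environment becomes mixed or the oscillator energy acquires a spread. For $K$ generically detuned qubits, the exponent governing $F$ is at most polynomial in $K$ at zero temperature and of order $K2^K$ at any positive temperature.

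The power laws describe the limit $\varepsilon\to0$ at fixed parameters. We have not determined whether the power $t^{-4}$ in Theorem 1 is attained at exceptional couplings. For $K$ detuned qubits, the exponent is determined only to within a factor of four.

## References

[1] E. T. Jaynes and F. W. Cummings, Proc. IEEE **51**, 89 (1963).

[2] A. Vidiella-Barranco, *Deviations from reversible dynamics in a qubit-oscillator system coupled to a very small environment*, arXiv:1403.1540.

[3] M. Tavis and F. W. Cummings, Phys. Rev. **170**, 379 (1968).

[4] S. Mahmood and M. S. Zubairy, Phys. Rev. A **35**, 425 (1987).

[5] G. L. Deçordi and A. Vidiella-Barranco, *A simple model for a minimal environment: the two-atom Tavis-Cummings model revisited*, arXiv:1505.03129.

[6] G. L. Deçordi and A. Vidiella-Barranco, arXiv:2007.09140 and arXiv:2303.05821.

[7] Yu. Ozhigov and N. Victorova, *Quantum revivals of non Rabi type in Jaynes-Cummings model*, arXiv:1502.03260.

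[8] H. Azuma and M. Ban, *Quasiperiodicity in time evolution of the Bloch vector under the thermal Jaynes-Cummings model*, arXiv:1205.4308.

[9] L. Campos Venuti, *The recurrence time in quantum mechanics*, arXiv:1509.04352.

[10] J. Riddell, N. Pagliaroli and Á. M. Alhambra, *Concentration of quantum equilibration and an estimate of the recurrence time*, arXiv:2206.07541.

[11] M. Kotowski and M. Oszmaniec, *Tight bounds on recurrence time in closed quantum systems*, arXiv:2601.10409.

[12] C. Gupta and A. J. Short, *Recurrence time for finite quantum systems*, arXiv:2604.14995.

[13] W. Lee, S. Pilatowsky-Cameo and S. Choi, *Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics*, arXiv:2609.26885.

[14] W. M. Schmidt, *Diophantine Approximation*, Lecture Notes in Mathematics **785** (Springer, 1980).

[15] E. Breuillard and N. de Saxcé, *A subspace theorem for manifolds*, arXiv:2101.04055.

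[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chapter II, §6.
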